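\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the planar Navier--Stokes equation\\ with fixed energy and moment of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caglioti, Pulvirenti and Rousset studied a Navier--Stokes equation constrained to conserve energy and moment of inertia. They showed that data of almost minimal entropy give global solutions, which stay near the mean field state and converge to it. We give a short self-contained proof, based on an explicit entropy inequality and one $L^2$ estimate. Our entropy threshold is independent of the viscosity. It depends on the $L^2$ norm of the datum, whereas the one given by the original proof depends on an $L^p$ norm with $p>2$. We do not obtain a threshold independent of these norms.
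\end{abstract}

\section{Introduction}

The vorticity $\om$ of an ideal incompressible fluid in the plane obeys the Euler equation
\begin{equation}\label{euler}
\pa_t\om+u\cdot\nabla\om=0,\qquad u=\nabla^\perp\psi,\qquad
\psi=\psi_\om=-\frac1{2\pi}\log|\cdot|*\om .
\end{equation}
We take $\om$ to be a probability density. The flow conserves the entropy, the energy and the moment of inertia,
\[
S(\om)=\int\om\log\om,\qquad E(\om)=\frac12\int\om\psi,\qquad I(\om)=\frac12\int|x|^2\om .
\]
Onsager \cite{O} proposed to explain the large vortices of planar flows by the statistical mechanics of point vortices. In the mean field limit \cite{CLMP,Kie}, this theory selects the steady states
\begin{equation}\label{MF}
\mu=\frac1Z\exp\Big(b\,\psi_\mu+a\frac{|x|^2}2\Big),
\end{equation}
where $a,b$ are real parameters and $Z$ normalizes the mass.

A viscous flow can resemble such a state only for a limited time, since its vorticity eventually spreads out. To model this stage, Caglioti, Pulvirenti and Rousset \cite{CPR0} modified the viscous term so that it dissipates $S$ but keeps $E$ and $I$ fixed. Their equation, for which they also credit an earlier derivation by Chavanis, is
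\begin{equation}\label{ns}
\pa_t\om+u\cdot\nabla\om=\nu\dv\big(\nabla\om-b(\om)\,\om\nabla\psi-a(\om)\,\om x\big),\qquad \nu>0 .
\end{equation}
With $V=-1/(4\pi)$, $Q(\om)=\int\om|\nabla\psi|^2$ and $D(\om)=2I(\om)Q(\om)-V^2$, the coefficients are
\begin{equation}\label{ab}
b(\om)=\frac{2I(\om)\int\om^2+2V}{D(\om)},\qquad
a(\om)=-\frac{2Q(\om)+V\int\om^2}{D(\om)} .
\end{equation}
Equivalently, they solve
\begin{equation}\label{system}
bQ+aV=\int\om^2,\qquad bV+2aI=-2 .
\end{equation}

Two things can stop a solution of \eqref{ns}. The denominator $D$ may vanish, as it does for a circular patch, and $\int\om^2$ is not controlled by $S$, $E$ and $I$. The main result of \cite{CPR}, Theorem 5 in the arXiv numbering, is global existence and Lyapunov stability when the initial entropy is within some $\delta_0$ of its constrained minimum, with $\delta_0$ independent of $\nu$. Theorem 8 there adds convergence to the minimizer $\mu$. We know of no other proof of these results. Here they are Theorems \ref{main} and \ref{conv}, and the argument has three steps.

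First we prove directly that $\|\om-\mu\|_1^2\le C(S(\om)-S(\mu))$ at fixed $E$ and $I$. This replaces the compactness of minimizing sequences, the ODE uniqueness theorem and the equivalence of ensembles used in \cite{CPR}. The proof adapts the radial transport argument of Calvez and Carrillo \cite{CC}; see also \cite{CZD} for its use in a disc. The intermediate inequality \eqref{onofri} is due to Dolbeault and Campos \cite{DC} with $b$ in place of $\beta$. The larger constant $\beta$, which we need, appears in the dual Onofri inequality of Dolbeault, Esteban and Jankowiak \cite{DEJ}.

Next we estimate $\int(\om-K)_+^2$. This truncation goes back to J\"ager and Luckhaus \cite{JL} and is also used in \cite{CPR}. We take $K=\max\mu$, so that the mass above level $K$ is small by the first step. One differential inequality then does the work of the time-weighted $L^p$ estimates of \cite{CPR}.

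Finally, the first step reduces convergence to finding one sequence of times along which $S$ tends to $S(\mu)$. The entropy dissipation supplies such a sequence and its compactness, so no uniform smoothing estimates for the orbit are needed. The limit is radial by the isoperimetric method of Lions \cite{Lions}, which we use instead of moving planes \cite{CK}.

The dependence of $\delta_0$ on the datum requires a comment. Read literally, the statement in \cite{CPR} has one $\delta_0$ for all data in $L^p$. In its proof, however, $\delta_0$ is chosen after a bound $C_0$ on $|a|+|b|$, and $C_0$ comes from the assumption $\|\om(t)\|_p\le2(\|\om_0\|_p+\|\mu\|_p)$, which is (3.1) there. So the threshold established in \cite{CPR} depends on $\|\om_0\|_p$. We obtain $\delta_0=c\,(1+\|\om_0\|_2^2)^{-2}$. This contains that result, because the $L^p$ norm of a probability density controls its $L^2$ norm. We do not prove the literal, norm-independent version, and we know of no proof of it; see Remark \ref{spike}.

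Section 2 contains the facts that do not involve time. Section 3 proves global existence from an estimate established in Section 4, and Section 5 proves convergence. The Appendix shows that a mean field solution exists for every nondegenerate pair $(E,I)$.

\section{Preliminaries}

Let $\Gamma$ be the set of probability densities on $\R^2$ with $\int\om\,(|x|^2+|\log\om|)<\infty$, and let
\[
\M(E,I)=\{\om\in\Gamma:\ E(\om)=E,\ I(\om)=I\}.
\]
The normalization $\int x\om=0$ of \cite{CPR} will not be needed. For $\om\in\Gamma$ the integrals defining $\psi$ and $E$ converge absolutely, and
\begin{equation}\label{psi}
-C_\om-\frac1{2\pi}\log(1+|x|)\le\psi(x)\le C_\om .
\end{equation}
To see this, use $st\le s\log s+e^t$ where $|x-y|<1$, and $|x-y|\le(1+|x|)(1+|y|)$ elsewhere. The functionals $E$ and $S$ are continuous on the nonnegative functions of $L^2\cap L^1((1+|x|)dx)$; for $S$ this follows from $s|\log s|\le s^2+|x|s+Ce^{-|x|/2}$. If $\om\in\Gamma\cap L^p$ with $p>2$, exchanging $x$ and $y$ in the double integrals gives
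\begin{equation}\label{V}
\int\om\,x\cdot\nabla\psi=V,\qquad \int\om\,x\cdot u=0 .
\end{equation}
In particular $D(\om)\ge0$ by the Cauchy--Schwarz inequality.

We use the following classical inequalities, in which $H(\om|\rho)=\int\om\log(\om/\rho)$:
\begin{gather}
\|\nabla\psi\|_6\le C\|\om\|_{3/2},\qquad
\|\nabla\psi\|_\infty\le C_p(\|\om\|_1+\|\om\|_p)\quad(p>2),\label{HLS}\\
\int v^3\le\|v\|_1\,\|\nabla v\|_2^2\qquad(0\le v\in L^1\cap H^1),\label{GN}\\
\|\om-\rho\|_1^2\le2H(\om|\rho)\qquad(\om,\rho\in\Gamma).\label{CK}
\end{gather}
The first line comes from the Hardy--Littlewood--Sobolev and H\"older inequalities. The second is the Sobolev inequality $4\pi\|f\|_2^2\le\|\nabla f\|_1^2$ for $f=v^{3/2}$, followed by Cauchy--Schwarz. The third is the Csisz\'ar--Kullback--Pinsker inequality.

Let $\om^*$ be the symmetric decreasing rearrangement of $\om\in\Gamma$ \cite[Ch.~3]{LL}. Then $S(\om^*)=S(\om)$, and $\int W\om^*\le\int W\om$ for radial nondecreasing $W$. Also $I(\om^*)<I(\om)$ unless $\om=\om^*$. Finally, for $\om,\rho\in\Gamma$,
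\begin{equation}\label{riesz}
E(\om^*)\ge E(\om),\qquad E(\om-\rho)>0\quad\text{unless }\om=\rho .
\end{equation}
Indeed, the formula $-2\log|x|=\int_0^\infty(e^{-s|x|^2}-e^{-s})\,ds/s$ reduces these to the Riesz rearrangement inequality for Gaussian kernels and to the positivity of their Fourier transforms.

\subsection{Mean field solutions}

A \emph{mean field solution} is any $\mu\in\Gamma$ that satisfies \eqref{MF} for some $a,b\in\R$.

\begin{lem}\label{lemMF}
A mean field solution $\mu$ is smooth, bounded and radial. Moreover
\begin{equation}\label{virial}
a<0,\qquad bV+2aI(\mu)=-2,\qquad D(\mu)>0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{psi}, $\mu\ge c\,(1+|x|)^{-b_+/2\pi}e^{a|x|^2/2}$. Since $I(\mu)<\infty$, either $a<0$, or $a=0$ and $b>8\pi$. In both cases $\mu$ is bounded, again by \eqref{psi}. As $\Delta\log\mu=2a-b\mu$, elliptic regularity makes $\mu$ real analytic. Integrating $x\cdot\nabla\mu=\mu\,(b\,x\cdot\nabla\psi_\mu+a|x|^2)$ gives the identity in \eqref{virial}. For $a=0$ it would force $b=8\pi$. Hence $a<0$, and $\mu\to0$ at infinity. If $D(\mu)=0$, equality in Cauchy--Schwarz would make $\nabla\psi_\mu$ a constant multiple of $x$, and $\mu=-\Delta\psi_\mu$ would be constant. So $D(\mu)>0$.

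To prove symmetry, let $A(s)$ be the area of $\{\mu>s\}$ and $M(s)=\int_{\{\mu>s\}}\mu$. Almost every $s>0$ is a regular value. For such $s$, the isoperimetric inequality, Cauchy--Schwarz and the divergence theorem give
\[
4\pi A(s)\le\int_{\{\mu=s\}}\frac{|\nabla\mu|}{\mu}\ \int_{\{\mu=s\}}\frac{\mu}{|\nabla\mu|}
=\big(bM(s)-2aA(s)\big)\int_{\{\mu=s\}}\frac{\mu}{|\nabla\mu|}.
\]
By analyticity, the critical set and the level sets of $\mu$ have zero area. Integrating in $s$ with the coarea formula, we get
\[
4\pi\le\int\big(bM(\mu)-2aA(\mu)\big)\mu\,dx=\frac b2-4\pi a\,I(\mu^*).
\]
The integral is computed by replacing $\mu$ with $\mu^*$: then $A(\mu^*(x))=\pi|x|^2$, and $M(\mu^*(x))$ is the mass of $\mu^*$ within radius $|x|$. On the other hand, \eqref{virial} says that $4\pi=\frac b2-4\pi aI(\mu)$. Thus $I(\mu)\le I(\mu^*)$, and $\mu=\mu^*$.
\end{proof}

\subsection{An explicit stability inequality}

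\begin{theo}\label{stab}
Let $\mu\in\M(E,I)$ be a mean field solution with parameters $a,b$. Put $K=\max\mu$ and $C_\mu=2+b_+K/|a|$. Then
\begin{equation}\label{stabineq}
\|\om-\mu\|_1^2\le C_\mu\big(S(\om)-S(\mu)\big)\qquad\text{for all }\om\in\M(E,I).
\end{equation}
Consequently $\mu$ is the only minimizer of $S$, and the only mean field solution, in $\M(E,I)$.
\end{theo}

\begin{proof}
For every $\om\in\Gamma$ we have
\begin{equation}\label{expand}
S(\om)-S(\mu)=H(\om|\mu)+\int(\om-\mu)\log\mu,\qquad
E(\om)-E(\mu)=E(\om-\mu)+\int(\om-\mu)\psi_\mu .
\end{equation}
If $I(\om)=I(\mu)$, then \eqref{MF} gives
\begin{equation}\label{identity}
S(\om)-S(\mu)-b\big(E(\om)-E(\mu)\big)=H(\om|\mu)-bE(\om-\mu).
\end{equation}
For $b\le0$, \eqref{stabineq} now follows from \eqref{riesz} and \eqref{CK}. For $b>0$, put $\beta=b+2|a|/K$. It suffices to prove
\begin{equation}\label{onofri}
\beta E(\om-\mu)\le H(\om|\mu)\qquad\text{for all }\om\in\Gamma,
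\end{equation}
since the right side of \eqref{identity} is then at least $(1-b/\beta)H(\om|\mu)=2H(\om|\mu)/C_\mu$.

Let $W=\beta\psi_\mu-\log\mu$ and $F(\om)=S(\om)-\beta E(\om)+\int W\om$. By \eqref{expand}, inequality \eqref{onofri} says that $F(\om)\ge F(\mu)$. The function $W$ is smooth, radial and $O(1+|x|^2)$, and
\[
\Delta W=2|a|\,(1-\mu/K)\ge0 .
\]
So, with $r=|x|$, the function $rW'(r)$ increases from $0$. That is, $W$ is nondecreasing in $r$ and convex in $\log r$. In particular $F(\om^*)\le F(\om)$, and we may assume $\om=\om^*$.

Let $m_\om(r)=\int_{|x|<r}\om$, and define $\phi$ on $(0,\infty)$ by $m_\om(re^{\phi(r)})=m_\mu(r)$. The map $x\mapsto e^{\phi(r)}x$ carries $\mu$ to $\om$. The profile of $\om$ is locally bounded above and below inside its support, so $\phi$ is locally Lipschitz, and
\[
\om(re^\phi)\,e^{2\phi}(1+r\phi')=\mu(r)\qquad\text{a.e.}
\]
Newton's theorem gives $E(\om)=-\frac1{2\pi}\int m_\om(r)\log r\ \om\,dx$ and $r\psi_\mu'=-m_\mu/2\pi$. Changing variables in the three terms of $F(\om)$, we find
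\[
F(\om)-F(\mu)=\int\Big[-2\phi-\log(1+r\phi')-\beta\phi\,r\psi_\mu'+W(re^\phi)-W(r)\Big]\mu\,dx ,
\]
and this integral converges absolutely. Now $\log(1+r\phi')\le r\phi'$, and $W(re^\phi)-W(r)\ge\phi\,rW'$ by convexity. Hence the integrand is at least
\[
-\big[2\phi+r\phi'+\phi\,r(\log\mu)'\big]\mu=-\frac1r\,(r^2\mu\phi)' .
\]
Its integral over $r_1<r<r_2$ is therefore at least $-2\pi\,[r^2\mu\phi]_{r_1}^{r_2}$. Since
\[
2\pi\int_0^\infty|r^2\mu\phi|\,\frac{dr}r=\int|\phi|\,\mu\,dx\le\int|\log r|\,(\om+\mu)\,dx<\infty ,
\]
the boundary terms tend to zero along suitable sequences $r_1\to0$ and $r_2\to\infty$. Thus $F(\om)\ge F(\mu)$.

The last assertion follows because \eqref{stabineq} holds for each mean field solution in $\M(E,I)$.
\end{proof}

\subsection{Bounds on the coefficients}

From now on $\M(E,I)$ is neither empty nor reduced to a circular patch, on which \eqref{ab} is undefined. By Theorem \ref{exist} it contains a mean field solution $\mu$. By Theorem \ref{stab} this is the entropy minimizer, called $\om_{MF}$ in \cite{CPR}. We keep the notation $K=\max\mu$.

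\begin{lem}\label{coef}
There are $\eta_0,C_0>0$, depending only on $\mu$, with the following property. If $\om\in\M(E,I)\cap L^2$ and $\|\om-\mu\|_1(1+\|\om\|_2^2)\le\eta_0$, then
\[
D(\om)\ge\tfrac12D(\mu),\qquad |a(\om)|+|b(\om)|\le C_0(1+\|\om\|_2^2).
\]
\end{lem}

\begin{proof}
By \eqref{HLS} and H\"older's inequality, $Q$ is a continuous cubic form on $L^{3/2}$. Moreover $\|\om-\mu\|_{3/2}^3\le\|\om-\mu\|_1\|\om-\mu\|_2^2\le(1+K)\eta_0$. So $2I\,|Q(\om)-Q(\mu)|\le\frac12D(\mu)$ if $\eta_0$ is small, and both bounds follow from the definitions.
\end{proof}

\section{Global existence and uniqueness}

Fix $2<p<\infty$ and let $X=L^p\cap L^1((1+|x|^2)dx)$. A \emph{solution} on $[0,T)$ is a function $\om\in C([0,T),X)$ with $D(\om(t))>0$ that satisfies \eqref{ns} in distributions. A curve in $C([0,T),L^p)$ with values in $\M(E,I)$ is continuous in $X$ by Scheff\'e's lemma, so this class contains the one in \cite{CPR}. We begin with the local theory, which is routine.

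\begin{lem}\label{local}
Let $\om_0\in L^p\cap\M(E,I)$ with $D(\om_0)>0$. There is a unique maximal solution on some $[0,T)$ with datum $\om_0$. It is classical for $t>0$ and stays in $\M(E,I)$. It satisfies
\begin{equation}\label{H}
S(\om(t))+\nu\int_0^t\Sigma(s)\,ds=S(\om_0),
\end{equation}
where
\begin{equation}\label{Sigma}
\Sigma=\int\big|2\nabla\sqrt\om-\sqrt\om\,(b\nabla\psi+ax)\big|^2=4\int|\nabla\sqrt\om|^2-b\int\om^2+2a .
\end{equation}
If $\|\om\|_2+1/D(\om)$ is bounded on $[0,T)$, then $T=\infty$.
\end{lem}

\begin{proof}
\emph{Construction.} A dilation removes the drift $ax$. Set
\[
\om(x,t)=\lambda^2w(\lambda x,\tau),\qquad \lambda=\exp\Big(-\nu\int_0^ta(\om)\Big),\qquad \tau=\int_0^t\lambda^2 .
\]
Then $D(w)=D(\om)$, $b(w)=b(\om)$ and $a(w)=\lambda^{-2}a(\om)$. The change of variables is inverted by $\lambda=\exp(-\nu\int_0^\tau a(w))$ and $t=\int_0^\tau\lambda^{-2}$. It turns \eqref{ns} into $\pa_\tau w=\nu\Delta w-\dv(wU)$, with $U=\nabla^\perp\psi_w+\nu b(w)\nabla\psi_w$, that is,
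\begin{equation}\label{duhamel}
w(\tau)=e^{\nu\tau\Delta}\om_0-\int_0^\tau\dv e^{\nu(\tau-s)\Delta}(wU)(s)\,ds .
\end{equation}
By \eqref{HLS}, the map $w\mapsto wU$ is bounded and Lipschitz in the norm of $X$ on each set $\{\|w\|_X\le L,\ D(w)\ge1/L\}$. Also $\|\nabla e^{\tau\Delta}\|_{X\to X}\le C\tau^{-1/2}$ for $\tau\le1$. The contraction principle gives a unique solution, which continues as long as $\|w\|_X+1/D(w)$ is bounded. The usual bootstrap in \eqref{duhamel} shows that, for $\tau>0$, $w$ is $C^1$ in time with values in every $H^k$. Its mass is constant, and $w\ge0$ by the maximum principle, since $U$ is bounded.

\emph{Identities.} The full drift $u+\nu b\nabla\psi+\nu ax$ grows at most linearly, so cutoffs at radius $L\to\infty$ justify the following integrations by parts. Testing \eqref{ns} with $|x|^2/2$ and with $\psi$, and using \eqref{V} and \eqref{system}, we get
\[
\dot I=\nu(2+bV+2aI)=0,\qquad \dot E=\nu\Big(-\int\om^2+bQ+aV\Big)=0 .
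\]
(For $E$, test on $[t_1,t_2]$ with the fixed function $\frac12(\psi(t_1)+\psi(t_2))$, divide by $t_2-t_1$, and let $t_2\to t_1$.) Similarly, if $\Phi(0)=0$ and $\Phi'$ is Lipschitz on $[0,\infty)$, then for $t>0$
\begin{equation}\label{chain}
\frac d{dt}\int\Phi(\om)=-\nu\int\Phi''(\om)|\nabla\om|^2+\nu\int(b\om-2a)\big(\om\Phi'(\om)-\Phi(\om)\big).
\end{equation}
Take $\Phi(s)=(s+h)\log(s+h)-h\log h$, integrate in time, and let $h\downarrow0$. Then $\Phi''\uparrow1/s$ and $s\Phi'-\Phi\uparrow s$, while $\int\Phi(\om)\to S(\om)$ by dominated convergence. This gives \eqref{H} with the second expression for $\Sigma$. The two expressions agree because, by \eqref{system},
\[
\int\om\,|b\nabla\psi+ax|^2=b\int\om^2-2a=\int\nabla\om\cdot(b\nabla\psi+ax).
\]

\emph{Continuation.} Suppose that $T<\infty$ and that $\|\om\|_2+1/D(\om)$ is bounded. Then $a$, $b$, $\lambda^{\pm1}$, $\tau$, $I(w)$ and $\|U\|_6$ are bounded. H\"older's inequality and the heat kernel bounds in \eqref{duhamel} give
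\[
\|w(\tau)\|_p\le\|\om_0\|_p+C\int_0^\tau(\tau-s)^{-2/3}\|w(s)\|_p\,ds .
\]
By Gronwall's lemma for integrable kernels, $\|w\|_X$ is bounded. So the solution continues past $T$, a contradiction.
\end{proof}

The only a priori estimate we need is the following one, proved in the next section.

\begin{theo}\label{apriori}
There are $\eta\in(0,\eta_0]$ and $C$, depending only on $\mu$, with the following property. Let $\om$ be as in Lemma \ref{local}, and put $N=1+\|\om_0\|_2^2$. If $\|\om(t)-\mu\|_1\le\eta/N$ on $[0,T)$, then on $[0,T)$
\begin{equation}\label{bounds}
\|\om\|_2^2+|a(\om)|+|b(\om)|\le CN,\qquad D(\om)\ge\tfrac12D(\mu).
\end{equation}
\end{theo}

Put $c=\eta^2/C_\mu$ and suppose that $S(\om_0)-S(\mu)\le c/N^2$. Theorem \ref{stab} gives $\|\om_0-\mu\|_1\le\eta/N$. Hence $D(\om_0)>0$ by Lemma \ref{coef}, and Lemma \ref{local} applies. Since $S$ does not increase, Theorem \ref{stab} gives $\|\om(t)-\mu\|_1\le\eta/N$ on all of $[0,T)$. So \eqref{bounds} holds, and $T=\infty$. This proves the main theorem.

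\begin{theo}\label{main}
There is $c>0$, depending only on $E$ and $I$, with the following property. Let $\nu>0$ and $2<p<\infty$, and let $\om_0\in L^p\cap\M(E,I)$ satisfy
\[
S(\om_0)-S(\mu)\le\delta_0:=\frac{c}{(1+\|\om_0\|_2^2)^2}.
\]
Then \eqref{ns} has a unique solution $\om\in C([0,\infty),L^p)$ with values in $\M(E,I)$ and datum $\om_0$. It is classical for $t>0$ and satisfies \eqref{bounds} at all times. Moreover $\mu$ is Lyapunov stable, in the quantitative form
\[
\sup_{t\ge0}\|\om(t)-\mu\|_1^2\le C_\mu\big(S(\om_0)-S(\mu)\big).
\]
\end{theo}

\begin{rem}\label{spike}
A norm of $\om_0$ enters the threshold, here and in the proof of \cite{CPR}, because the entropy does not control $b$. Add to $(1-m)\mu$ a uniform spike of mass $m$ and radius $m^{3/2}$. As $m\to0$, the values of $S$, $E$ and $I$ tend to those of $\mu$. But $Q$ stays bounded and $\int\om^2$ is of order $1/m$, so $b\to\infty$. The question whether solutions can blow up, raised in \cite{CPR}, is not settled here.
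\end{rem}

\section{Propagation of the $L^2$ bound}

\begin{proof}[Proof of Theorem \ref{apriori}]
Set
\[
\eps=\eta/N,\qquad v=(\om-K)_+,\qquad y(t)=\int v^2 .
\]
Since $\mu\le K$, we have $\int v\le\eps$. Since $\om^2\le v^2+2K\om$, we have $\|\om\|_2^2\le y+2K$.

Take $\eta<1$ with $(2+2K)\eta\le\eta_0$. At any time when $y\le N$, we have $1+\|\om\|_2^2\le(2+2K)N$, so Lemma \ref{coef} applies and gives \eqref{bounds}. As $y(0)<N$, it remains to show that $y$ never reaches $N$.

At a time $t>0$ with $y\le N$, apply \eqref{chain} with $\Phi(s)=(s-K)_+^2$. Using \eqref{bounds} and $v^2\le v+v^3$, we get
\[
\frac{\dot y}\nu=-2\int|\nabla v|^2+\int(bv+bK-2a)(v^2+2Kv)
\le-2\int|\nabla v|^2+C_1N\int(v^3+v),
\]
where $C_1$ depends only on $\mu$. We also require $C_1\eta\le1$, so that $C_1N\le1/\eps$. By \eqref{GN}, $\int v^3\le\eps\int|\nabla v|^2$. By Cauchy--Schwarz, $y^2\le\eps\int v^3$. Therefore
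\[
\frac{\dot y}\nu\le1-\frac1\eps\int v^3\le1-\frac{y^2}{\eps^2}.
\]
Since $N\ge1>\eps$, this gives $\dot y<0$ at a first time when $y=N$, which is impossible.
\end{proof}

\section{Convergence to equilibrium}

The next theorem has no smallness assumption. By \eqref{bounds}, it applies to the solutions of Theorem \ref{main}.

\begin{theo}\label{conv}
Let $\om$ be a solution on $[0,\infty)$ with values in $\M(E,I)$. If $\|\om\|_2+|a(\om)|+|b(\om)|$ is bounded, then $\om(t)\to\mu$ in $L^1$ as $t\to\infty$.
\end{theo}

\begin{proof}
Since $S\ge S(\mu)$ on $\M(E,I)$, \eqref{H} shows that $\Sigma$ is integrable on $(0,\infty)$. Choose $t_n\to\infty$ such that $\Sigma(t_n)\to0$ and the coefficients $a_n,b_n$ of $\om_n=\om(t_n)$ converge, say to $a,b$.

By \eqref{Sigma}, $\sqrt{\om_n}$ is bounded in $H^1$. Also $I(\om_n)=I$. By the Rellich and Sobolev theorems, a subsequence of $\om_n$ converges to some $\rho\in\Gamma$, in $L^1((1+|x|)dx)$ and in every $L^q$ with $q<\infty$. Hence $E(\rho)=E$ and $S(\om_n)\to S(\rho)$, and $\nabla\psi_{\om_n}\to\nabla\psi_\rho$ uniformly by \eqref{HLS}.

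By Cauchy--Schwarz,
\[
\big\|\nabla\om_n-\om_n(b_n\nabla\psi_{\om_n}+a_nx)\big\|_1\le\Sigma(t_n)^{1/2}\to0 .
\]
Thus $\nabla\rho=\rho\,(b\nabla\psi_\rho+ax)$. So $\rho\,e^{-b\psi_\rho-a|x|^2/2}$ is constant, and $\rho$ is a mean field solution. Lemma \ref{lemMF} gives $a<0$ and $bV+2aI(\rho)=-2$, while \eqref{system} gives $bV+2aI=-2$ in the limit. Therefore $I(\rho)=I$, and $\rho=\mu$ by Theorem \ref{stab}.

We have shown that $S(\om_n)\to S(\mu)$. Since the entropy is monotone, $S(\om(t))\to S(\mu)$, and \eqref{stabineq} finishes the proof.
\end{proof}

\begin{rem}
Theorem 8 of \cite{CPR} assumes continuity only in $L^2\cap L^1((1+|x|^2)dx)$. This case is covered too. Indeed $wU$ is then continuous in $L^{3/2}$, and $\|\nabla e^{\tau\Delta}\|_{L^{3/2}\to L^3}\le C\tau^{-5/6}$. By \eqref{duhamel}, $\om$ is a solution in our sense, with $p=3$, from any positive time on.
\end{rem}

\appendix

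\section{Existence of mean field solutions}

Let $\chi$ be the uniform probability density on the disc $|x|<2\sqrt I$. Its moment of inertia is $I$, and its energy is $E_*(I)=\frac1{16\pi}-\frac1{8\pi}\log(4I)$.

\begin{theo}\label{exist}
Let $I>0$. The set $\M(E,I)$ is empty if $E<E_*(I)$, equals $\{\chi\}$ if $E=E_*(I)$, and contains a mean field solution if $E>E_*(I)$.
\end{theo}

\begin{proof}
The function $\psi_\chi+|x|^2/(16\pi I)$ is constant on the disc and larger outside it. So, if $\om\in\Gamma$ and $I(\om)=I$,
\[
E(\om)-E(\chi)=E(\om-\chi)+\int(\om-\chi)\psi_\chi\ge E(\om-\chi).
\]
With \eqref{riesz}, this proves the first two assertions.

Dilations preserve both the excess $\mathcal E(\om)=E(\om)-E_*(I(\om))\ge0$ and the class of mean field solutions. It is therefore enough to find mean field solutions of every positive excess. For $\kappa>-2$, let $f$ be the regular radial solution of
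\[
\Delta f=-2-\kappa e^f,\qquad f(0)=0 .
\]
While $f\le0$, the right side lies between the negative numbers $-2$ and $-2-\kappa$. Hence $f$ is global, $rf'$ is decreasing, and $f\le-\frac14\min(2,2+\kappa)\,r^2$. Put $\mu_\kappa=e^f/\int e^f$ and $b=\kappa\int e^f$. The function $f+r^2/2-b\psi_{\mu_\kappa}$ is radial and harmonic, hence constant. So $\mu_\kappa$ is a mean field solution with $a=-1$. By dominated convergence, $\mathcal E(\mu_\kappa)$ is continuous in $\kappa$.

As $\kappa\downarrow-2$, we have $f\to0$ locally uniformly, so $b\to-\infty$. Apply \eqref{identity} to $\mu_\kappa$ and the patch $\chi$ with the same moment of inertia. This gives
\[
|b|\,\mathcal E(\mu_\kappa)\le S(\chi)-S(\mu_\kappa)\le1-\log2 ,
\]
where the last inequality holds because the Gaussian minimizes $S$ at given $I$. Thus $\mathcal E(\mu_\kappa)\to0$.

As $\kappa\to\infty$, the function $\tilde f(r)=f(r/\sqrt\kappa)$ solves $\Delta\tilde f=-2/\kappa-e^{\tilde f}$, and it tends to $-2\log(1+r^2/8)$ locally in $C^1$. Since $r\tilde f'$ is decreasing, it is at most $-3$ outside a fixed disc for all large $\kappa$. Hence $e^{\tilde f}\le C(1+r)^{-3}$. The energy of $e^{\tilde f}/\int e^{\tilde f}$ therefore converges, while its moment of inertia tends to infinity by Fatou's lemma. Thus $\mathcal E(\mu_\kappa)\to\infty$, and the intermediate value theorem completes the proof.
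\end{proof}

\end{document}
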